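\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}

\begin{center}
\LARGE \bf Limits on the tensor part of cosmological background torsion from the longitudinal photon
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.5cm}

\begin{abstract}
If light is minimally coupled to torsion, the axial part $S^\mu$ of a cosmological background torsion acts as a Chern-Simons vector and is limited by the rotation of polarization. I show that the sixteen tensor components $M_{\mu\nu\lambda}$ are limited much more strongly. They mix one linear polarization with the longitudinal wave. The resulting birefringence grows with frequency and is set by ratios of the torsion components and the photon mass. If the photon is massless, or has a mass of the order of the torsion, the polarization of the microwave background gives $\|M\|<2\times10^{-12}|S|<3\times10^{-47}$~eV for all sixteen components at once. For any photon mass up to $10^{-18}$~eV it gives $\|M\|<10^{-40}$~eV. These limits lie eleven and five orders of magnitude below the present limit on the axial part.
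\end{abstract}

\newpage

Tests of Lorentz invariance have supplied the sharpest limits on background torsion. Dobado and Maroto \cite{DM} related torsion to the Chern-Simons (CS) electrodynamics of Carroll, Field and Jackiw \cite{CFJ}. Garcia de Andrade \cite{GA} obtained the CS term from the minimal coupling of the Proca field and placed the limit on the axial torsion vector at $10^{-33}$ to $10^{-32}$~eV. The cosmic microwave background (CMB) has since lowered the limit on the CS vector to a few times $10^{-36}$~eV \cite{Caloni,Lembo}. Much less is known about the tensor part, which contains sixteen of the twenty-four components of torsion. Kosteleck\'y, Russell and Tasson \cite{KRT} reached some of these components through nonminimal couplings to fermions, at levels down to $10^{-22}$~eV. Nonminimal, gauge invariant couplings to light produce birefringence \cite{ROH} and have been tested with white dwarfs \cite{Preuss} and the CMB \cite{DMP}; those limits involve an unknown dimensional coupling constant. For the minimal coupling, Mao \cite{Mao} compared the square of the torsion with photon mass limits of order $10^{-17}$~eV. It is known from Velo and Zwanziger \cite{VZ} that interactions of a massive vector field can alter its wave fronts, and Fabbri \cite{Fabbri} studied this for axial torsion. It is also known that violations of gauge invariance are magnified by the longitudinal photon \cite{gg}. Here I apply these two ideas to the theory of \cite{GA}, keeping the tensor part, and derive the limits stated in the abstract. To my knowledge they are the strongest on any component of background torsion. The limit on the axial part is taken from \cite{Lembo} and is not itself improved.

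Consider the Proca action with the curl formed from a connection with torsion,
\begin{equation}
I=\int d^4x\sqrt{-g}\left[-\tfrac14G_{\mu\nu}G^{\mu\nu}+\tfrac12m^2A_\mu A^\mu-J^\mu A_\mu\right],
\qquad G_{\mu\nu}=F_{\mu\nu}+T_{\mu\nu}{}^{\lambda}A_\lambda .
\label{action}
\end{equation}
The signature is $(+---)$, the current $J^\mu$ is conserved, and $m\ge0$. I take the trace of the torsion to vanish, so that
\begin{equation}
T_{\mu\nu\lambda}=\epsilon_{\mu\nu\lambda\rho}S^\rho+M_{\mu\nu\lambda},\qquad
M_{\mu\nu}{}^{\nu}=0,\qquad M_{[\mu\nu\lambda]}=0 .
\end{equation}
The metric is a flat Friedmann metric with conformal time $\eta$ and scale factor $R$, equal to one today. The components of $T$ are constant in the orthonormal frame of comoving observers. Their size is measured in that frame by
\begin{equation}
|S|^2=\sum_\mu (S^\mu)^2,\qquad \|M\|^2=\sum_{\mu<\nu}\sum_\lambda (M_{\mu\nu\lambda})^2,\qquad \|T\|^2=3|S|^2+\|M\|^2 .
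\end{equation}
No component of $M$ exceeds $\|M\|$. Throughout, $m$ and $\|T\|$ are assumed to be below $10^{-18}$~eV, which is the accepted limit on the photon mass \cite{Ryutov}.

For $M=0$ the source-free Lagrangian is
\begin{equation}
-\tfrac14F^2+\tfrac12\epsilon^{\rho\lambda\mu\nu}S_\rho A_\lambda F_{\mu\nu}
+\tfrac12(m^2+S_\mu S^\mu)A_\nu A^\nu-\tfrac12(S^\mu A_\mu)^2 .
\label{axial}
\end{equation}
The second term is the CS term found in \cite{GA}, with $k_{AF}=S$ in current notation. Lembo et al.\ \cite{Lembo} obtain $|k_{AF}^0|<2.2\times10^{-36}$~eV and $|\mathbf k_{AF}|<3.82\times10^{-36}$~eV at the 95\% level, in a fit that also allows linear birefringence. Their vector acts over the conformal distance to last scattering, $L=13.87$~Gpc. Ours acts over the elapsed time, $4.23$~Gpc. Rescaling by the ratio gives
\begin{equation}
|S|<1.5\times10^{-35}\ {\rm eV},
\label{S}
\end{equation}
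which I use as an input.

It was suggested in \cite{GA} that the Proca term cancels the term quadratic in torsion. No value of $m$ removes the last term of (\ref{axial}), so gauge invariance remains broken and the longitudinal part of the potential has to be kept. To display it, make the Stueckelberg substitution $A_\mu=a_\mu+\partial_\mu(\chi/R)$. In conformal coordinates (\ref{action}) is the flat action with $T\to RT$ and $m\to Rm$. The field $\chi$ does not couple to $J^\mu$, and the terms with two derivatives have constant coefficients:
\begin{equation}
{\cal L}_2=-\tfrac14\left(\partial_\mu a_\nu-\partial_\nu a_\mu+T_{\mu\nu}{}^\lambda\partial_\lambda\chi\right)^2+\tfrac12m^2\,\partial_\mu\chi\,\partial^\mu\chi .
\label{L2}
\end{equation}
These terms govern geometrical optics at frequency $\omega$. The others have three effects. They give all waves a common mass $Rm$. They shift the coupling between $a$ and $\chi$ by an amount of order $\|T\|(\|T\|+H)/\omega$, where $H$ is the Hubble rate, and this is negligible here. Finally, they rotate the polarization at a rate of order $\|T\|$, which I examine below.

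Let us write the field equations in components. Take a wave with $k^\mu=(\omega,q\mathbf n)$, where $\mathbf n$ is a unit vector, in the gauge $a_0=0$. A cold plasma adds $-\frac12P|\mathbf a|^2$ to the Lagrangian, where $P=R^2\omega_p^2$. Define
\begin{equation}
e_i=T_{0i\lambda}\frac{k^\lambda}{\omega},\qquad
b_i=\tfrac12\epsilon_{ijl}T_{jl\lambda}\frac{k^\lambda}{\omega},\qquad
p=\frac{P}{\omega^2},\qquad x=1-p-\frac{q^2}{\omega^2}.
\end{equation}
The quadratic form in the amplitudes is then proportional to
\[
|\mathbf a+\mathbf e\chi|^2-\left|\frac q\omega\,\mathbf n\times\mathbf a-\mathbf b\chi\right|^2+m^2(x+p)\chi^2-p|\mathbf a|^2 .
\]
Varying the component of $\mathbf a$ along $\mathbf n$ gives $(1-p)\,\mathbf n\cdot\mathbf a=-\chi\,\mathbf n\cdot\mathbf e$. Substitute this and drop the term $p(\mathbf n\cdot\mathbf e)^2\chi^2$, since $p<10^{-18}$ in what follows. With the subscript $t$ denoting the part transverse to $\mathbf n$, the remaining equations are
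\begin{equation}
x\,\mathbf a_t+\mathbf w\,\chi=0,\qquad
\mathbf w\cdot\mathbf a_t+\left[m^2(x+p)-y\right]\chi=0,
\label{eqs}
\end{equation}
where
\begin{equation}
\mathbf w=\mathbf e_t-\frac q\omega\,\mathbf n\times\mathbf b,\qquad y=|\mathbf b|^2-|\mathbf e_t|^2 .
\end{equation}
The polarization orthogonal to $\mathbf w$ has $x=0$ and does not feel the torsion. I call it the ordinary wave. The polarization along $\mathbf w$ mixes with $\chi$ and obeys
\begin{equation}
x\left[m^2(x+p)-y\right]=w^2,\qquad w=|\mathbf w| .
\label{disp}
\end{equation}
For small $x$ such a wave acquires a phase of magnitude $\frac12\omega|\int x\,d\eta|$ relative to the ordinary wave.

Equation (\ref{disp}) is the origin of the new limits. At $m=0$ it is unchanged when $T$ is multiplied by any constant, so the birefringence does not disappear as the torsion becomes weak.

Near the light cone $\mathbf w$ and $y$ may be evaluated at $q=\omega$. The Cauchy-Schwarz inequality gives $|y|\le|\mathbf e|^2+|\mathbf b|^2\le2\|T\|^2$, and (\ref{disp}) shows that every root near the cone satisfies
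\begin{equation}
|x|\ \ge\ \frac{w^2}{|y|+m^2p+mw}.
\label{xmin}
\end{equation}
Up to a common sign, the axial part contributes $\mathbf e=\mathbf n\times\mathbf S$ and $\mathbf b=\mathbf S-S^0\mathbf n$. It therefore drops out of $\mathbf w$, and with $n^\mu=(1,\mathbf n)$,
\begin{equation}
\left|y-(S_\mu n^\mu)^2\right|\le7|S|\,\|M\|+2\|M\|^2 .
\label{y}
\end{equation}

I next show that $w$ is comparable to $\|M\|$ over most of the sky, whichever components of $M$ are present. Put $u_i=M_{0i0}$ and $v_i=\frac12\epsilon_{ijl}M_{jl0}$. The trace and cyclic conditions on $M$ give
\[
M_{0ij}=X_{ij}-\tfrac12\epsilon_{ijl}v_l,\qquad
\tfrac12\epsilon_{ikl}M_{klj}=Z_{ij}+\tfrac12\epsilon_{ijl}u_l ,
\]
with $X$ and $Z$ symmetric and traceless. Hence
\begin{equation}
\mathbf w=\tfrac32\left(\mathbf u_t-\mathbf n\times\mathbf v\right)+(X\mathbf n)_t-\mathbf n\times Z\mathbf n ,
\label{w}
\end{equation}
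and $\|M\|^2=\frac32(u^2+v^2)+{\rm tr}X^2+{\rm tr}Z^2$. The four terms in (\ref{w}) are mutually orthogonal on the sphere, and the mean of $w^2$ is $\frac32(u^2+v^2)+\frac15({\rm tr}X^2+{\rm tr}Z^2)$. It follows that
\begin{equation}
\max_{\mathbf n}w\ \ge\ \|M\|/\sqrt5 .
\label{max}
\end{equation}

To pass from the maximum to a large part of the sky I use the sharp Remez inequality of Tikhonov and Yuditskii \cite{TY}. It states that a complex polynomial of degree $N$, bounded by one on a subset of the unit circle of length $2\pi-\tau$, is bounded on the whole circle by $C_N(\sec(\tau/4))$, where $C_N$ is the Chebyshev polynomial.

Suppose that $w\le W$ on a fraction $\mu$ of the sphere. Cover the sphere by the great circles through a point where $w$ is largest, and let $\vartheta$ be the angle from that point. The area element is $|\sin\vartheta|\,d\vartheta\,d\varphi$. On at least one circle, therefore, the set $E$ where $w\le W$ satisfies
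\[
4\mu\le\int_E|\sin\vartheta|\,d\vartheta\le4\sin(|E|/4).
\]
By (\ref{w}), the components $w_1,w_2$ of $\mathbf w$ tangent and normal to this circle are trigonometric polynomials of degree at most two. Thus $e^{2i\vartheta}(w_1+iw_2)$ is a polynomial of degree at most four in $e^{i\vartheta}$, and $\max w\le C_4(1/\mu)\,W$. Since $\sqrt5\,C_4(1/0.49)<239$, comparison with (\ref{max}) shows that for $M\ne0$
\begin{equation}
w>\|M\|/240\quad\hbox{on more than 51\% of the sphere.}
\label{51}
\end{equation}

Let us now turn to the data. I use the Planck 100~GHz channel and idealize its passband as uniform in $s=\ln\omega$ between 85 and 115~GHz. The band edges are $\omega_1=3.5\times10^{-4}$~eV and $\omega_2=4.8\times10^{-4}$~eV, the width in $s$ is $D=0.30$, and $\omega_1L=7.6\times10^{29}$. Angular brackets denote the band average.

Let $\cal A$ be the amplitude, relative to the ordinary wave, for light polarized along $\mathbf w$ at last scattering to arrive with that polarization. I assume that no longitudinal wave correlated with the CMB pattern is present initially. In the basis set by $\mathbf w$, the Stokes parameter $U$ is multiplied by ${\rm Re}\langle{\cal A}\rangle$, and $Q$ by $\frac12(1+\langle|{\cal A}|^2\rangle)\le1$. The $E$ modes draw equally on $Q$ and $U$. The local temperature-polarization correlation is therefore multiplied by at most $\frac12(1+{\rm Re}\langle{\cal A}\rangle)$.

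Call a direction \emph{coherent} if ${\rm Re}\langle{\cal A}\rangle>0.6$. The observational input is that
\begin{equation}
\hbox{at least half of all directions are coherent.}
\label{obs}
\end{equation}
This is a weak requirement. The 100~GHz spectra use about two thirds of the sky \cite{PlanckV}. If (\ref{obs}) failed, a quarter of that region would have lost at least a fifth of its correlation, and the measured polarization amplitude would be low by 5\% or more. It agrees with the standard cosmological model to $(0.7\pm1.0)\%$ (Table~9 of \cite{PlanckIII}).

By (\ref{51}) and (\ref{obs}), more than 1\% of all directions are coherent and also satisfy
\begin{equation}
\|M\|<240\,w .
\label{240}
\end{equation}
It is enough to bound $w$ in one of these directions.

The rotation omitted from (\ref{L2}) is harmless in these directions. If $\|T\|\le10^{-34}$~eV, the total angle is at most about $0.1$ and changes $\cal A$ only in second order, by about 1\%. If $\|T\|>10^{-34}$~eV, then (\ref{S}) and (\ref{240}) give $w>\|T\|/250$. By (\ref{xmin}) the splitting $\omega|x|/2$ then exceeds the rotation rate by a factor of more than $10^8$.

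The band averages will be estimated with van der Corput's two tests. If a phase $\psi(s)$ has a monotonic derivative with $|\psi'|\ge\lambda$, the second mean value theorem applied to $\int d(\sin\psi)/\psi'$ gives
\begin{equation}
\left|\int\cos\psi\,ds\right|\le\frac2\lambda .
\label{vdc1}
\end{equation}
If instead $\psi''\ge\lambda$, remove an interval of half-width $\sqrt{2/\lambda}$ about the minimum of $\psi$ and apply (\ref{vdc1}) on both sides. This gives
\begin{equation}
\left|\int c(s)\cos\psi\,ds\right|\le4\sqrt{2/\lambda}
\label{vdc2}
\end{equation}
for $c=1$. The second mean value theorem extends it to any monotonic weight with $0\le c\le1$.

Consider first a light photon, $m\le100\|T\|$. This covers Maxwell's theory and the torsion-generated mass of \cite{GA}. Here $m^2p<10^{-14}\|T\|^2$, so the plasma is unimportant in (\ref{disp}) and the phases are proportional to $\omega$.

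If $w>10^{-10}\|T\|$, then (\ref{xmin}) leaves no root with $|x|<4\times10^{-21}$. Every wave that can carry the polarization along $\mathbf w$ is then out of step with the ordinary wave by more than $10^9$ radians, and the band average of $\cal A$ is negligible. A complex root would instead absorb or amplify one polarization of the CMB, which is not observed either. In a coherent direction we therefore have $w\le10^{-10}\|T\|$, and (\ref{240}) gives $\|M\|<5\times10^{-8}|S|$.

The quantity $S_\mu n^\mu$ is uniformly distributed over an interval of length $2|\mathbf S|$. Hence $|S_\mu n^\mu|<0.005|S|$ holds on less than 0.8\% of the sphere, and we may choose our direction outside this set. By (\ref{y}), $y$ then equals $(S_\mu n^\mu)^2$ to within 2\%, and $y\le2|S|^2$ up to a negligible correction. Equation (\ref{disp}) has a single root near the cone, $x=-w^2/y$, whose wave is a photon with negligible admixture of $\chi$. Thus
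\begin{equation}
{\cal A}=e^{i\psi},\qquad \psi=\frac{\omega L\,w^2}{2y},\qquad \psi'=\psi .
\end{equation}
If $\psi(\omega_1)\ge12$, then (\ref{vdc1}) gives ${\rm Re}\langle{\cal A}\rangle\le2/(12D)<0.56$. Coherence therefore requires $w^2<48|S|^2/(\omega_1L)$, that is, $w<8\times10^{-15}|S|$. By (\ref{240}),
\begin{equation}
\|M\|<2\times10^{-12}\,|S|\qquad(m\le100\|T\|).
\label{light}
\end{equation}

For a heavier photon, $m>100\|T\|$, the longitudinal wave is also close to the light cone and the plasma matters. I use the homogeneous ionization history \cite{SSS}, as in studies of photon mixing with the CMB \cite{MRS}. It gives $P=2.6\times10^{-28}(1+z)X_e\ {\rm eV}^2$, where $X_e$ is the number of free electrons per hydrogen nucleus. The following properties are needed.
\begin{itemize}
\item Since last scattering, $5\times10^{-31}\ {\rm eV}^2<P<10^{-25}\ {\rm eV}^2$ and $P/|dP/d\eta|>\ell=10$~Mpc.
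\item Today $P=P_0=3\times10^{-28}\ {\rm eV}^2$, and at last scattering it is larger.
\item For $30<z<100$ one has $X_e<3\times10^{-4}$, so that $p<7\times10^{-23}$. This interval has conformal length $L_d>1.2$~Gpc, so that $\omega_1L_d>6.5\times10^{28}$.
\end{itemize}

We may suppose $w>10^{-12}|S|$, since otherwise the limit (\ref{heavy}) below follows at once from (\ref{240}). Then $w$ and $y$ can be treated as constants. Put $\varepsilon=w/m$, $\sigma=y/m^2$ and $d=\sigma-p$. In terms of the amplitude $a$ along $\mathbf w$ and $\phi=-m\chi$, equations (\ref{eqs}) take the usual form of a two-state mixing problem \cite{RS},
\begin{equation}
i\frac{d}{d\eta}\begin{pmatrix}a\\ \phi\end{pmatrix}
=\frac\omega2\begin{pmatrix}0&\varepsilon\\ \varepsilon&d\end{pmatrix}\begin{pmatrix}a\\ \phi\end{pmatrix}.
\label{mix}
\end{equation}
The refractivity of neutral gas adds to $\sigma$ a term that is independent of frequency and stays below $p$ in this band \cite{MRS}. It does not alter the estimates that follow.

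The matrix in (\ref{mix}) has eigenvalues $x_\pm=\frac12(d\pm\Gamma)$, where $\Gamma=(d^2+4\varepsilon^2)^{1/2}$. Its mixing angle $\theta\in(0,\pi/2)$ is given by $\cot2\theta=-d/(2\varepsilon)$. The departure from adiabatic evolution is measured by
\begin{equation}
\alpha=\frac{2|d\theta/d\eta|}{\omega\Gamma}\le\frac{2\varepsilon p}{\omega\ell\,\Gamma^3}.
\end{equation}
Where $p\ge2\sigma$ we have $|d|\ge p/2$. Using $4\varepsilon|d|\le\Gamma^2$, this gives $\alpha\le2\omega/(\ell P)<10^{-2}$. Where $p<2\sigma$, the inequality $\Gamma\ge2\varepsilon$ gives $\alpha\le\sigma/(2\varepsilon^2\omega\ell)$. Therefore either
\begin{equation}
\varepsilon^2\le\frac{50\,\sigma}{\omega_1\ell}<10^{-25}\sigma ,
\label{alt}
\end{equation}
which is already a limit, or $\alpha<10^{-2}$ along the whole path, including any level crossing. In the second case, to per cent accuracy,
\begin{equation}
{\cal A}=c_+e^{-i\psi_+}+c_-e^{i\psi_-},\qquad \psi_\pm=\frac\omega2\int|x_\pm|\,d\eta .
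\end{equation}
Here $c_+=\cos\theta_*\cos\theta_0$ and $c_-=\sin\theta_*\sin\theta_0$, with $\theta_*$ and $\theta_0$ the angles at last scattering and today. Both coefficients are monotonic in $\omega$, because $\theta$ is, and $c_++c_-\le1$.

We must exclude the possibility that a large phase stays near a multiple of $2\pi$ across the band. The numbers $\omega^2x_\pm$ are the eigenvalues of a symmetric matrix that is an affine function of $\omega^2$. The larger one is convex in $\omega^2$ and nonnegative, and the smaller one is concave and nonpositive. Hence both $\omega\psi_+$ and $\omega\psi_-$ are convex in $\omega^2$. In addition $\omega\psi_+$ vanishes at $\omega=0$, so $\psi_+/\omega$ is nondecreasing. In terms of $s=\ln\omega$ these two statements read
\begin{equation}
\psi_\pm''\ge\psi_\pm,\qquad \psi_+'\ge\psi_+ .
\label{convex}
\end{equation}
The integrands of $\psi_\pm$ are positive and $|x_\pm|\ge\varepsilon^2/(|d|+\varepsilon)$. Keeping only the interval $30<z<100$, we obtain throughout the band
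\begin{equation}
\psi_\pm\ \ge\ \frac{\omega_1L_d}{2}\,\frac{\varepsilon^2}{d_1+\varepsilon},
\label{psimin}
\end{equation}
where $d_1$ is the largest value of $|d|$ in that interval and band.

Suppose that $\sigma\le P_0/\omega_2^2$. Then $d\le0$ at both ends of the path, so $\theta_*,\theta_0\le\pi/4$ and $c_+\ge\frac12$. It follows that
\[
{\rm Re}\,{\cal A}\le1-c_+(1-\cos\psi_+)\le\tfrac12(1+\cos\psi_+).
\]
If $\psi_+(\omega_1)\ge50$, then (\ref{convex}) and (\ref{vdc1}) give ${\rm Re}\langle{\cal A}\rangle\le\frac12+1/(50D)<0.57$. In a coherent direction, (\ref{psimin}) therefore requires
\begin{equation}
\varepsilon^2<1.54\times10^{-27}\left(|\sigma|+7\times10^{-23}+\varepsilon\right).
\label{case1}
\end{equation}

Suppose instead that $\sigma>P_0/\omega_2^2=1.3\times10^{-21}$. Then $d_1\le\sigma$. If the right side of (\ref{psimin}) were at least $5000$, then (\ref{convex}) and (\ref{vdc2}), applied to both terms of $\cal A$, would give ${\rm Re}\langle{\cal A}\rangle\le8\sqrt{2/5000}/D<0.54$. Coherence now requires
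\begin{equation}
\varepsilon^2<1.54\times10^{-25}(\sigma+\varepsilon).
\label{case2}
\end{equation}

Each of (\ref{alt}), (\ref{case1}) and (\ref{case2}) implies
\[
w<3.3\times10^{-25}\,m+4\times10^{-13}\sqrt{|y|}.
\]
Insert $\sqrt{|y|}\le\sqrt6\,|S|+\sqrt2\,\|M\|$ and use (\ref{240}). The result is
\begin{equation}
\|M\|<8\times10^{-23}\,m+3\times10^{-10}\,|S| .
\label{heavy}
\end{equation}
By (\ref{light}) this inequality also holds for a light photon, so it covers the whole range of masses.

Combining (\ref{light}) and (\ref{heavy}) with the axial limit (\ref{S}), we arrive at
\begin{equation}
\boxed{\begin{array}{ll}
\|M\|<3\times10^{-47}\ {\rm eV}&\hbox{for } m\le100\|T\|,\ \hbox{including } m=0,\\[4pt]
\|M\|<10^{-40}\ {\rm eV}&\hbox{for every } m\le10^{-18}\ {\rm eV}.
\end{array}}
\label{final}
\end{equation}
These limits hold for all sixteen components simultaneously, with no assumption that only one is present at a time. In the mass range considered in \cite{GA}, the first is more than thirteen orders of magnitude below the torsion limit obtained there. Moreover, (\ref{light}) shows that the axial form of torsion adopted in that paper is required by the data, to two parts in $10^{12}$. For a massless photon, a nonzero background with $S=0$ is excluded however weak it is.

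The scope of (\ref{final}) is that of the action (\ref{action}), regarded as a test theory for light in a prescribed homogeneous background. The coupling breaks gauge invariance, and objections have been raised to it as a fundamental theory \cite{Fabbri}. If light does not couple to torsion in this way, neither the limit of \cite{GA} nor (\ref{final}) applies, and the fermion limits of \cite{KRT} remain as independent tests. The second line of (\ref{final}) depends on the homogeneous ionization history, while the first does not. A torsion trace $V_\mu$ is not limited by this argument, because in (\ref{L2}) it is absorbed by shifting $a_\mu$ by a multiple of $V_\mu\chi$. Natural next steps are to replace (\ref{obs}) by a fit of the pattern (\ref{w}) to the CMB maps, and to apply (\ref{disp}) to optical and X-ray polarimetry, where the product of frequency and distance is larger.

\end{document}
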